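\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{\bf\large Classification of truncated Painlev\'e expansions for variable coefficient nonlinear Schr\"odinger equations with four-dimensional symmetry groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Truncated Painlev\'e expansions, of any order and about any singular manifold, are classified for the five canonical variable coefficient nonlinear Schr\"odinger equations with four-dimensional symmetry groups, when the ratio of nonlinearity to dispersion is not real. For four of the equations the list is complete at all such parameter values. For the fifth it is complete generically. The classification extends to an arbitrary time-dependent gain, and it yields new self-similar solutions and accelerating holes.
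\end{abstract}

\section{Introduction}

Our aim is to find every solution that can be reached by truncating a Painlev\'e expansion for those equations
\begin{equation}\label{VCS}
i\psi_t+f(x,t)\psi_{xx}+g(x,t)|\psi|^2\psi+h(x,t)\psi=0
\end{equation}
whose Lie symmetry algebra is four-dimensional. By \cite{GW,OG}, point transformations bring such an equation to one of the forms in Table \ref{t1}. The constants there are real and $\epsilon=\pm1$. We put $f_2=0$ except for $L_3$, and take $x>0$ for $L_1$.

\begin{table}[ht]
\caption{The canonical equations}\label{t1}
\centering
\begin{tabular}{ccccc}
\hline\hline
Algebra & $f$ & $g$ & $h$ & Conditions\\ \hline
$L_1$ & $1$ & $(\epsilon+i\gamma)/x$ & $(h_1+ih_2)/x^2$ & \\
$L_2$ & $1$ & $\epsilon+i\gamma$ & $ih_2$ & $h_2\ne0$\\
$L_3$ & $1+if_2$ & $\epsilon+i\gamma$ & $0$ & $f_2\ne0$\\
$L_4$ & $1$ & $\epsilon+i\gamma$ & $ih_2/t$ & $h_2\ne0$\\
$L_5$ & $1$ & $\frac{\epsilon+i\gamma}{1+t^2}$ & $\frac{2h_1+i(2h_2-t)}{2(1+t^2)}$ & \\[1ex] \hline
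\end{tabular}
\end{table}

The truncation method of \cite{WTC} was applied to nonintegrable equations in \cite{CT}. \"Ozemir and G\"ung\"or \cite{OG} used it on Table \ref{t1} with one term. They found a solution for $L_1$ with $(h_1,h_2)=(5/36,0)$, one for $L_3$, one for $L_4$ with $h_2=1/2$, and none for $L_2$ and $L_5$. Longer expansions gave them no solution. The later papers \cite{GHO,O} study blow-up and a cubic-quintic extension, again with one term.

For constant coefficients, the pulse \cite{HS,PS}, the front \cite{NB} and the hole \cite{BN} of the complex Ginzburg--Landau equation are recovered in \cite{CM93,CM05} by truncations with constant Schwarzian and velocity. All travelling waves with meromorphic intensity are known \cite{CMNW}. We make no assumption of this kind on the singular manifold.

By a \emph{truncated family} we mean an expression
\begin{equation}\label{fam}
\psi=A(c)\sum_{j=0}^N u_j(x,t)\,(\Phi(x,t)+c)^{\mu+j},\qquad \mu=-1-i\delta,\quad \delta\in\mathbb R,
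\end{equation}
that solves \eqref{VCS} for every $c$ in an interval. Here $\Phi$ and the $u_j$ are analytic, $\Phi$ is real, $\Phi_x\ne0$, $u_0u_N\not\equiv0$, $\Phi+c>0$, and $A>0$ is arbitrary. All considerations are local. For $A=1$ this is the usual requirement that the coefficient of each power of $\Phi$ vanish, and \cite{OG} is the case $A=1$, $N=0$. The factor $A$ is allowed so that pulses are included.

As in Section 4 of \cite{OG}, we assume $\gamma\ne\epsilon f_2$ throughout. The leading order relation
\begin{equation}\label{lead}
f\mu(\mu-1)+(\epsilon+i\gamma)a^2=0
\end{equation}
then has two real solutions $(\delta,a^2)$. Both have $\delta\neq0$, and the two values of $a^2$ have opposite signs. For $f=1$,
$$\delta=\frac{-3\epsilon\mp\sqrt{9+8\gamma^2}}{2\gamma},\qquad a^2=-\frac{3\delta}{\gamma}.$$
All the solutions listed below use the root with $a^2>0$, except the pulse \eqref{pulse}, for which both roots occur.

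\begin{thm}\label{main}
Up to symmetries, Table \ref{t2} contains all truncated families of the equations $L_1$, $L_2$, $L_4$ and $L_5$. The same holds for $L_3$ for each fixed value of $\arg(g/f)$ and all but finitely many $f_2$.
\end{thm}

\begin{table}[ht]
\caption{All truncated families}\label{t2}
\centering
\begin{tabular}{cll}
\hline\hline
Algebra & Condition & Solution\\ \hline
$L_1$ & $h_1=5/36$, $h_2=0$ & \eqref{S1a}\\
 & $h_1=\frac{2h_2}{3\delta}-\frac{43}{36}-\frac{4}{9\delta^2}$, $h_2$ arbitrary & \eqref{S1b}\\[.5ex]
$L_2$ & none & \eqref{pulse}, \eqref{S2}\\
$L_3$ & none & \eqref{S3a}, \eqref{S3b}\\
$L_4$ & $h_2=1/2,\ 5/4,\ -3/4$ & \eqref{S4a}, \eqref{S4b}, \eqref{S4c}\\
$L_5$ & & no solution\\ \hline
\end{tabular}
\end{table}

Only \eqref{S1a}, \eqref{S3a} and \eqref{S4a} appear in \cite{OG}. The solutions \eqref{pulse}, \eqref{S2} and \eqref{S3b} are the known pulse and holes, and \eqref{S1b} is the hole of \cite{BN} in the variable $\ln x$. To our knowledge the following are new: the completeness of the list, the solutions \eqref{S4b} and \eqref{S4c}, and the classification for arbitrary gain in Theorem \ref{gain}. We do not determine the exceptional values of $f_2$ for $L_3$.

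Section 2 bounds $N$ and derives a determining system. Section 3 analyses it for $f=1$. Section 4 treats the canonical equations in turn and proves Theorem \ref{main}.

\section{Truncated expansions and their determining system}

For $L_3$ we use $(1+f_2^2)t$ as the time and divide by $f$. For $L_5$ we replace $\psi$ by $\sqrt{1+t^2}\,e^{ih_1\arctan t}\psi$, which makes $g$ constant and gives $h=i(2h_2+t)/(2(1+t^2))$. All five equations then read
\begin{equation}\label{norm}
i\varphi\psi_t+\psi_{xx}+g_0\kappa|\psi|^2\psi+h\psi=0,\qquad \varphi=1+i\beta,
\end{equation}
where $\beta=-f_2$ and $g_0=(\epsilon+i\gamma)/f$. Here $\kappa=1/x$ for $L_1$ and $\kappa=1$ otherwise.

\subsection{The order of truncation}

Put $z=\Phi+c$ and regard $P=\sum u_jz^j$ as a polynomial in $c$. A root $c_0\in\mathbb C$ of $P$ that is independent of $(x,t)$ can be cancelled by multiplying $A$ by $|c-c_0|$. This changes $\psi$ only by a constant phase, so we assume there is no such root.

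Substitution in \eqref{norm} gives $Q+g_0\kappa A^2P^2\bar P=0$, where $Q$ is a polynomial in $c$ of degree at most $N+2$. Hence $A^2$ is rational in $c$. A pole of $A^2$ would be a constant root of $P$ or $\bar P$, so $A^2$ is a polynomial, and
$$\deg A^2+3N\le N+2.$$
Thus either $N=1$ and $A$ is constant, or $N=0$ and $A^2=A_1(c)A_2(c)$ with complex polynomials $A_1,A_2$ of degree at most one.

Put $(u,v)=(\psi,\bar\psi)$ in the first case and $(u,v)=(A_1\psi/A,\,A_2\bar\psi/A)$ in the second. After renaming coefficients,
$$u=z^\mu(u_0+u_1z),\qquad v=z^{\bar\mu}(v_0+v_1z),\qquad uv=|\psi|^2,$$
and $u_0v_0$ is real. The pair $(u,v)$ solves \eqref{norm} and its conjugate, with $|\psi|^2$ replaced by $uv$. The lowest power of $z$ gives $\kappa u_0v_0=a^2\Phi_x^2$, with $(\delta,a^2)$ a solution of \eqref{lead}.

\subsection{The determining system}

We use the invariant variables of Conte \cite{Conte}. Let
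$$y=z|\Phi_x|^{-1/2},\qquad C=-\Phi_t/\Phi_x,\qquad D=\partial_t+C\partial_x .$$
Then, with a real function $V$ independent of $c$,
\begin{equation}\label{lin}
y_{xx}=Vy,\qquad Dy=\tfrac12C_xy.
\end{equation}
The compatibility condition of \eqref{lin} is
\begin{equation}\label{comp}
DV+2C_xV=\tfrac12C_{xxx}.
\end{equation}
The functions $w=\Phi_x(1/z+u_1/u_0)$ and $\tilde w=\Phi_x(1/z+v_1/v_0)$ have the form
$$w=y_x/y+B,\qquad \tilde w=y_x/y+\tilde B,\qquad B=b+i\eta,\quad\tilde B=b-i\eta,$$
with $b$ and $\eta$ independent of $c$. By \eqref{lin},
\begin{gather*}
w_x=-w^2+2Bw+E,\qquad Dw=-C_xw+F,\\
E=V+B_x-B^2,\qquad F=DB+C_xB+\tfrac12C_{xx}.
\end{gather*}
We write $E=E_1+iE_2$, $F=F_1+iF_2$ and so on, splitting as though $\eta$ were real. This is legitimate because the equation for $v$ supplies the formal conjugate of every relation. In particular
$$E_1=V+b_x-b^2+\eta^2,\qquad E_2=\eta_x-2b\eta.$$
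If $N=0$, then $u_1/u_0=A_1'/A_1(-\Phi)$, which gives $E=F=0$, and likewise for $v$. So at least one of the following holds:
\begin{equation}\label{alt}
\text{(R)}\ \ \eta\text{ is real and }a^2>0;\qquad\quad\text{(Z)}\ \ E_1=E_2=F_1=F_2=0.
\end{equation}

We have $u=a\kappa^{-1/2}e^{i\Theta}w$ and $v=a\kappa^{-1/2}e^{-i\Theta}\tilde w$, where $\Theta+\delta\ln z$ is independent of $c$. Therefore
$$\Theta_x=-\delta(y_x/y+b)+\ell,\qquad D\Theta=\Omega,$$
with $\ell$ and $\Omega$ independent of $c$. Put $\sigma=-\kappa_x/(2\kappa)$ and $k=\sigma+i\ell-\delta\eta+2B$. Then
\begin{align*}
u_x/u&=\mu w+k+E/w,\qquad Du/u=\sigma C+i\Omega-C_x+F/w,\\
u_{xx}/u&=\mu(\mu-1)w^2+2\mu(B+k)w+(3\mu+1)E+k_x+k^2\\
&\quad+\big(E_x+2(k-B)E\big)/w,\\
g_0\kappa uv&=-\mu(\mu-1)w(w-2i\eta).
\end{align*}
Since $w$ varies with $c$, the coefficients of $w$, $w^{-1}$ and $w^0$ in \eqref{norm} vanish separately. The first gives $k=\frac i2\varphi C-b-\delta\eta+i\eta$. Adding the compatibility condition for $\Theta$, we obtain
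\begin{subequations}\label{D}
\begin{gather}
3b=-\sigma-\tfrac12\beta C,\qquad \ell=\tfrac12C-\eta,\label{Da}\\
i\varphi F+E_x-2mE=0,\qquad m=2b+\delta\eta,\label{Db}\\
\varphi\Omega=i\varphi(\sigma C-\tfrac12C_x)+\tfrac14\varphi^2C^2+K_1+iK_2+h,\label{Dc}\\
\Omega_x=\tfrac12(DC+CC_x)-\delta F_1-F_2,\label{Dd}
\end{gather}
\end{subequations}
where
$$K_1=b^2-b_x+(\delta^2-1)\eta^2+2\delta E_2-2E_1,\qquad K_2=-E_2-2\delta\eta^2-3\delta E_1.$$
Conversely, take a solution of \eqref{comp} and \eqref{D}. Every nonzero solution $y$ of \eqref{lin} then gives a solution $(u,v)$. Putting $y=y_1+cy_2$ and $\Phi=y_1/y_2$ returns us to the form \eqref{fam}.

\section{Analysis of the system for real dispersion}

\subsection{A first integration}

Let $\beta=0$, and let $H_1,H_2$ be the real and imaginary parts of $h$. By \eqref{Da}, $b=0$ or $b=-1/(6x)$. In both cases $b_t=0$ and $b_x=6b^2$. Equation \eqref{Db} splits into
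$$(bC+\tfrac12C_x)_x=2mE_2-E_{2,x},\qquad D\eta+C_x\eta=E_{1,x}-2mE_1.$$
The first of these is equivalent to
\begin{equation}\label{q}
q_x=4bq,\qquad q=\tfrac12C_x+3bC+E_2-\delta\eta^2.
\end{equation}
The imaginary part of \eqref{Dc} now gives
\begin{equation}\label{s}
E_1=s-\eta^2,\qquad V=s-2\eta^2-5b^2,\qquad s=\frac{H_2-q}{3\delta},
\end{equation}
and its real part gives $\Omega=\frac14C^2+K_1+H_1$. The second half of \eqref{Db} and equation \eqref{Dd} become
\begin{gather}
D\eta-6bC\eta=-2(q+\delta s)\eta+s_x-4bs,\label{Deta}\\
\tfrac12DC=J_x+2mJ+\big((\delta^2-1)\eta^2-5b^2+H_1\big)_x,\quad J=\delta E_2-E_1.\label{DC}
\end{gather}

\subsection{Equations with a time-dependent gain}\label{sgain}

Consider, for an arbitrary real analytic function $H$,
\begin{equation}\label{Heq}
i\psi_t+\psi_{xx}+(\epsilon+i\gamma)|\psi|^2\psi+iH(t)\psi=0.
\end{equation}
Here $b=0$, $q=p(t)$ and $s=s(t)$. With $G=\frac12C_x=\delta\eta^2+p-\eta_x$, equations \eqref{Deta} and \eqref{DC} read
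$$D\eta=-2(p+\delta s)\eta,\qquad \tfrac12DC=\delta(\eta_{xx}+4\delta\eta\eta_x+2\eta^3-2s\eta).$$
We have $D\partial_x=\partial_xD-2G\partial_x$, and so $DG+2G^2=(\frac12DC)_x$. Condition \eqref{comp} is $DV+4GV=G_{xx}$. Written out, these two relations are
\begin{subequations}\label{two}
\begin{align}
\eta_{xxx}+2\delta(\eta^2)_{xx}+(8\eta^2-4s)\eta_x-2\delta\eta^4+4\delta s\eta^2&=(\dot p+2p^2)/\delta,\label{twoa}\\
\eta_{xxx}-\delta(\eta^2)_{xx}+(8\eta^2-4s)\eta_x-8\delta\eta^4+12\delta s\eta^2&=-\dot s-4ps.\label{twob}
\end{align}
\end{subequations}

\begin{lem}\label{const}
Let $s$ and the right-hand sides of \eqref{two} be any complex constants. Then every local holomorphic solution $\eta(x)$ of \eqref{two} is constant.
\end{lem}

\begin{proof}
Subtraction shows that $n=\eta^2$ satisfies $n_{xx}=-2n^2+\frac83sn+\text{const}$. A nonconstant solution is $\frac23s-3\wp(x-x_0)$, where $\wp$ is a Weierstrass function, possibly degenerate. Hence $\eta$ continues analytically to a pole $\eta\sim\eta_0/(x-x_0)$ with $\eta_0^2=-3$. The coefficient of $(x-x_0)^{-4}$ in \eqref{twob} is
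$$-6\eta_0-6\delta\eta_0^2-8\eta_0^3-8\delta\eta_0^4=18(\eta_0-3\delta).$$
It cannot vanish, because $\delta$ is real.
\end{proof}

So $\eta$, $V$ and $G$ depend on $t$ only, and the system reduces to
\begin{equation}\label{ode}
\begin{gathered}
\dot G=-2G^2,\qquad \dot V=-4GV,\qquad\dot\eta=-2(G+\delta V+\delta\eta^2)\eta,\\
H=G+3\delta V+5\delta\eta^2,\qquad DC=-4\delta\eta(V+\eta^2).
\end{gathered}
\end{equation}
Either $G=0$, or $G=1/(2t)$ after a time translation. The lens transformation
\begin{equation}\label{lens}
\hat\psi=\frac1t\,e^{ix^2/4t}\,\psi\Big(\frac xt,-\frac1t\Big),\qquad \hat H(t)=\frac1{2t}+\frac1{t^2}H\Big(-\frac1t\Big)
\end{equation}
preserves the class \eqref{Heq}. It maps the families with $G=0$ bijectively onto those with $G=1/(2t)$.

Let $G=0$. Then $V$ is constant and $n=\eta^2$ solves $\dot n=-4\delta n(n+V)$. Up to time translation, $n$ is one of
\begin{equation}\label{list}
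0,\quad -V,\quad \frac1{4\delta t}\ \ (V=0),\quad \frac V2(\coth2\delta Vt-1),\quad\frac V2(\tanh2\delta Vt-1).
\end{equation}

\noindent (i) The case $\eta^2=-V\ne0$.

Here $H=-2\delta V$ and $DC=0$. A Galilean boost makes $C=0$. Since $w$ is a constant multiple of $e^{i\eta x}/y$, we obtain the pulse
\begin{equation}\label{pulse}
\psi=\lambda\,e^{i(1-\delta^2)Vt}|y(x)|^{\mu},\qquad y''=Vy,\quad\lambda^2=a^2(y'^2-Vy^2)>0.
\end{equation}

\noindent (ii) The remaining cases.

Now (R) holds. This follows from \eqref{alt} if $E_1=V+\eta^2\ne0$, and from $|\psi|^2=a^2(y_x/y)^2$ if $\eta=V=0$. By \eqref{ode}, $\dot C=2\dot\eta$, so a boost makes $C=2\eta$. We find
\begin{equation}\label{gray}
\begin{gathered}
\psi=a\,e^{i\vartheta(t)}|y|^{-i\delta}\Big(\frac{y'}y+i\eta(t)\Big),\qquad y=y(x-X(t)),\quad y''=Vy,\\
\dot X=2\eta,\qquad\dot\vartheta=(\delta^2-2)\eta^2-2V.
\end{gathered}
\end{equation}
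Selecting the nonconstant entries of \eqref{list} that are positive, we have proved the following.

\begin{thm}\label{gain}
Let $\gamma\neq0$. Equation \eqref{Heq} has a truncated family if and only if, up to time translations and \eqref{lens}, $H$ is a constant or one of
$$\frac5{4t},\qquad\frac{\delta V}2(1+5\coth2\delta Vt),\qquad\frac{\delta V}2(1+5\tanh2\delta Vt).$$
The first two occur for $\delta t>0$, the second with any $V\ne0$. The third occurs with $V<0$. Up to these transformations and the Galilei group, the families are \eqref{pulse} and \eqref{gray}.
\end{thm}

\textbf{Remark.} For the second gain with $V>0$ and $y=\cosh\sqrt V(x-X)$,
$$|\psi|^2=a^2\big(V\tanh^2\sqrt V(x-X)+\eta^2\big).$$
This is a smooth hole whose depth and velocity change in time. It is not a lens transform of a travelling wave, since $\eta^2/V$ is not constant.

\section{Truncated solutions of the canonical equations}

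\subsection{The non-solvable algebra $L_1$}

Here $b=-1/(6x)$, and \eqref{q} gives $q=p(t)x^{-2/3}$. A prime now denotes $x\partial_x$. We put
\begin{gather*}
\zeta=x\eta,\qquad\Pi=x^2q,\qquad S=x^2s=\frac{h_2-\Pi}{3\delta},\qquad\mathcal V=x^2V=S-2\zeta^2-\tfrac5{36},\\
\mathcal G=\tfrac12x^2(C_x-C/x),\qquad\Delta=x^2D,\qquad T=\Delta\Pi.
\end{gather*}
Equations \eqref{q} and \eqref{Deta} and the commutation rule for $D$ and $\partial_x$ become
\begin{equation}\label{rules}
\begin{gathered}
\mathcal G=\delta\zeta^2+\tfrac23\zeta+\Pi-\zeta',\qquad\Delta\zeta=-2(\Pi+\delta S)\zeta-\frac{4h_2}{9\delta},\\
\Delta(U')=(\Delta U)'-2\Delta U-2\mathcal GU'\quad\text{for any function }U.
\end{gathered}
\end{equation}
The last rule with $U=\Pi$ gives the second of the equations
\begin{equation}\label{PT}
\Pi'=\tfrac43\Pi,\qquad T'=\tfrac{10}3T+\tfrac83\mathcal G\Pi.
\end{equation}
Equation \eqref{DC} reads $\frac12x^3DC=\mathcal A$, where
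\begin{align*}
\mathcal A&=\mathcal J'+(2\delta\zeta-\tfrac83)\mathcal J+2(\delta^2-1)\zeta(\zeta'-\zeta)-2h_1+\tfrac5{18},\\
\mathcal J&=x^2J=\delta\zeta'-\tfrac23\delta\zeta+\zeta^2-S.
\end{align*}
We differentiate $DC/x=D(C/x)+(C/x)^2$ and use $(C/x)'=2\mathcal G/x^2$. This and \eqref{comp} give
\begin{subequations}\label{L1}
\begin{align}
\Delta\mathcal G+2\mathcal G^2&=\mathcal A'-4\mathcal A,\label{L1a}\\
\Delta\mathcal V+4\mathcal G\mathcal V&=\mathcal G''-4\mathcal G'+3\mathcal G.\label{L1b}
\end{align}
\end{subequations}

By \eqref{rules}, these are polynomial relations with constant coefficients between $\zeta,\zeta',\zeta'',\zeta''',\Pi,T$. Give these variables the weights $1,2,3,4,2,4$. If we keep only the terms of highest weight, the formulas above become those of Section \ref{sgain} with $H=0$. So the weight four parts of \eqref{L1} are the equations \eqref{two}, with $\eta,p,\dot p,s,\dot s$ replaced by $\zeta,\Pi,T,-\Pi/(3\delta),-T/(3\delta)$.

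\begin{lem}
$\Pi$ vanishes and $\zeta$ is constant.
\end{lem}

\begin{proof}
Solve \eqref{L1b} for $\zeta'''$. Together with \eqref{PT}, this defines a polynomial vector field $\mathcal X$ on $\mathbb C^5$, with coordinates $(\zeta,\zeta',\zeta'',\Pi,T)$. Equation \eqref{L1a} becomes a polynomial condition $R=0$. For each $t$, our solution is a trajectory of $\mathcal X$ in the algebraic set
$$Z=\{\mathcal X^jR=0\text{ for all }j\ge0\},$$
which does not depend on $t$.

Let $\mathcal X_0$ be the part of $\mathcal X$ that raises weights by one, and $R_0$ the weight four part of $R$. Then $\mathcal X_0\Pi=\mathcal X_0T=0$, and the weight $4+j$ part of $\mathcal X^jR$ is $\mathcal X_0^jR_0$. Suppose that points of $Z$ tend to infinity, and rescale them to unit size according to the weights. Every limit point then lies in $\{\mathcal X_0^jR_0=0,\ j\ge0\}$, so it is the initial value of a solution of \eqref{two}. By Lemma \ref{const} it has $\zeta'=\zeta''=0$. With $\nu=\delta\zeta^2$, equations \eqref{two} reduce to
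\begin{equation}\label{cone}
T=-2\nu^2-\tfrac43\Pi\nu-2\Pi^2=-24\nu^2-12\Pi\nu-4\Pi^2.
\end{equation}
In particular $33\nu^2+16\Pi\nu+3\Pi^2=0$, so $\Pi\ne0$ at every such limit point. It follows that the fibres of $\Pi$ on $Z$ are bounded, hence finite.

Suppose that $p(t)\ne0$ for some $t$. The trajectory is then an arc of an algebraic curve in $Z$ on which $\Pi$ is not constant. By \eqref{PT}, on that curve
$$\tfrac43\Pi\,\frac{dT}{d\Pi}=\tfrac{10}3T+\tfrac83\mathcal G\Pi.$$
On a branch where $\Pi\to\infty$, the coordinates are Puiseux series in $1/\Pi$. By the preceding paragraph,
$$\delta\zeta^2/\Pi\to\nu_0,\qquad\zeta'/\Pi\to0,\qquad T/\Pi^2\to T_0,$$
where $(\nu,\Pi,T)=(\nu_0,1,T_0)$ satisfies \eqref{cone}. The terms in $\Pi^2$ of the differential equation give $T_0=-4(\nu_0+1)$. The last expression in \eqref{cone} then gives $\nu_0=0$ or $\nu_0=-\frac13$. Neither is a root of $33\nu_0^2+16\nu_0+3$, which is a contradiction.

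So $\Pi=0$. That fibre of $Z$ is finite, and therefore $\zeta$ is constant.
\end{proof}

Now \eqref{rules} and \eqref{L1b} give
$$h_2\Big(\zeta+\frac2{3\delta}\Big)=0,\qquad\mathcal G=\delta\zeta\Big(\zeta+\frac2{3\delta}\Big),\qquad\mathcal G(4\mathcal V-3)=0.$$
If $\mathcal G\ne0$, then $h_2=0$ and $\zeta^2=-4/9$. In that case $\eta$ is not real and $E_1=-\eta^2\ne0$, contrary to \eqref{alt}.

Hence $\mathcal G=0$, and \eqref{L1a} gives $\mathcal A=0$. So $C/x$ depends on $t$ only and $DC=0$, that is, $C=0$ or $C=x/(t-t_1)$. A time translation and the symmetry $\psi\mapsto|t|^{-1/2}e^{ix^2/4t}\psi(x/|t|,-1/t)$ reduce the second possibility to the first. Two cases remain, and $\Omega=0$ in both.

\noindent (i) The case $\zeta=0$.

We have $h_2=0$, and $\mathcal A=0$ gives $h_1=5/36$. With $y=x^{1/6}(x^{2/3}+c)$ we recover the solution of \cite{OG},
\begin{equation}\label{S1a}
\psi=\tfrac23a\,x^{1/6}|x^{2/3}+c|^{\mu}.
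\end{equation}

\noindent (ii) The case $\zeta=-2/(3\delta)$.

Here $h_2$ is free, and (R) holds because $E_2\ne0$. The condition $\mathcal A=0$ is
$$h_1=\frac{2h_2}{3\delta}-\frac{43}{36}-\frac4{9\delta^2}.$$
Writing $y=x^{1/2}Y$, we obtain
\begin{equation}\label{S1b}
\begin{gathered}
\psi=a\,x^{-\frac12+i\frac{2-\delta^2}{3\delta}}\,|Y|^{-i\delta}\Big(\frac{Y'}Y+\frac13-\frac{2i}{3\delta}\Big),\\
Y''=\Lambda Y,\qquad\Lambda=\frac{h_2}{3\delta}+\frac19-\frac8{9\delta^2}.
\end{gathered}
\end{equation}
For $\Lambda>0$ and $Y=\cosh(\sqrt\Lambda\ln x)$, this solution is smooth and has no zeros on $x>0$.

\subsection{The algebras $L_2$, $L_4$ and $L_5$}

These equations have the form \eqref{Heq}. The rational gains allowed by Theorem \ref{gain} are the constants and
$$\frac1{2(t-t_1)}+\frac{\rm const}{(t-t_1)^2},\quad\frac5{4(t-t_0)},\quad-\frac3{4(t-t_1)},\quad\frac5{4(t-t_0)}-\frac3{4(t-t_1)},$$
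with real $t_0\ne t_1$.

\noindent (i) The case of $L_5$.

The gain $(2h_2+t)/(2(1+t^2))$ has nonreal poles, so there is no truncated family.

\noindent (ii) The case of $L_2$.

The gain is constant, so $G=0$ and $\eta^2=-V$ or $\eta=0$. We get the pulse \eqref{pulse} with $V=-h_2/(2\delta)$, and the hole
\begin{equation}\label{S2}
\psi=a\,e^{-2iVt}|y|^{-i\delta}\,\frac{y_x}y,\qquad y=y(x),\quad y_{xx}=Vy,\quad V=\frac{h_2}{3\delta}.
\end{equation}

\noindent (iii) The case of $L_4$.

The gain $h_2/t$ is in the list exactly for $h_2=1/2$, $5/4$ and $-3/4$, and $V=0$ each time. For $h_2=1/2$ we apply \eqref{lens} to \eqref{gray} with $\eta=0$ and recover
\begin{equation}\label{S4a}
\psi=\frac at\,e^{ix^2/4t}\,\Big|\frac xt+c\Big|^{\mu}.
\end{equation}
For $h_2=5/4$ and $\delta t>0$, formula \eqref{gray} gives
\begin{equation}\label{S4b}
\psi=a\,|t|^{i\frac{\delta^2-2}{4\delta}}\,|x-X+c|^{-i\delta}\Big(\frac1{x-X+c}+\frac{iX}{4t}\Big),\quad X^2=\frac{4t}\delta.
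\end{equation}
Its lens transform solves the equation with $h_2=-3/4$ for $\delta t<0$:
\begin{equation}\label{S4c}
\begin{gathered}
\psi=a\,|t|^{i\frac{3\delta^2+2}{4\delta}}e^{ix^2/4t}\,|x-X+ct|^{-i\delta}\Big(\frac1{x-X+ct}-\frac{iX}{4t}\Big),\\
X^2=-4t/\delta.
\end{gathered}
\end{equation}
The members with $y$ independent of $x$ arise as $c\to\infty$, up to a constant phase.

\textbf{Remark.} For $c=0$, the solutions \eqref{S4b} and \eqref{S4c} are self-similar, with a singularity moving on a parabola. They solve the scaling reduction of $L_4$ for every $\gamma\ne0$. That reduction was decoupled in \cite{OG} only for $\gamma=0$, $h_2=1/4$.

\subsection{The solvable algebra $L_3$}

Here $\sigma=h=0$ and $b=-\beta C/6$. The two values of $\delta$ depend only on $\arg(g/f)$. We fix one of them and let $\beta$ vary.

Let $F$ now stand for $i(E_x-2mE)/\varphi$, as in \eqref{Db}, and take $\Omega$ from the real part of \eqref{Dc} divided by $\varphi$. The determining system consists of three evolution equations and two constraints. The evolution equations are $D\eta=F_2-C_x\eta$, equation \eqref{comp} for $DV$, and equation \eqref{Dd} for $DC$. The constraints are
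\begin{align*}
R_1&=(1+\beta^2)(\tfrac14\beta C^2-\tfrac12C_x)+K_2-\beta K_1=0,\\
R_2&=Db+C_xb+\tfrac12C_{xx}-F_1=0.
\end{align*}

\begin{lem}\label{gen}
For all but finitely many $\beta$, every solution has either $C=\eta=V=0$, or $C\ne0$ with $\eta/C$, $V/C^2$, $C_x/C^2$ and $C_t/C^3$ constant.
\end{lem}

\begin{proof}
Consider the polynomial ring in $C,\eta,V$ and their $x$-derivatives. Grade it so that $C,\eta,V,\partial_x$ have weights $1,1,2,1$. The evolution equations make $D$ a derivation of weight two. Let $I_\beta$ be the homogeneous ideal generated by all $\partial_x^jD^lR_1$ and $\partial_x^jD^lR_2$. Their coefficients are rational in $\beta$ and regular at $\beta=0$.

At $\beta=0$, the linear parts of $R_1$, $R_2$ and $DR_1$ are
$$-\tfrac12C_x-\eta_x-3\delta V,\qquad\tfrac12C_{xx}+\eta_{xx},\qquad-\delta(\tfrac32C_{xxx}+\eta_{xxx}).$$
Their derivatives span the linear forms of each weight $\ge4$. This is the nonvanishing of a single $3\times3$ determinant, so it holds for all but finitely many $\beta$. For those $\beta$, every variable is congruent modulo $I_\beta$ to a polynomial in the eight variables of weight at most three. Let $Z_\beta\subset\mathbb C^8$ be the zero set of $I_\beta$. The derivations $\partial_x$ and $\partial_t=D-C\partial_x$ are commuting vector fields on $Z_\beta$, so a holomorphic solution passes through each of its points.

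For $\beta=0$, such a solution satisfies \eqref{ode} with $H=0$, since the derivation of \eqref{ode} did not use the reality of the unknowns. If $G\ne0$, then \eqref{lens} would give a solution with $G=0$ and gain $1/(2t)$. No entry of \eqref{list} produces this gain, even after a complex time translation. So $G=0$. Then $\eta^2=-3V/5$ is constant, which forces $\eta=V=0$. Thus $Z_0$ meets $\{C=0\}$ only at the origin.

By the Nullstellensatz, $(I_0,C)$ contains all polynomials of some weight $W$ divisible by $6$. The weight $W$ part of $(I_\beta,C)$ is spanned by finitely many polynomials depending rationally on $\beta$. It is therefore the whole space for all but finitely many $\beta$. For those $\beta$, the set $Z_\beta$ also meets $\{C=0\}$ only at the origin. By rescaling, $Z_\beta\cap\{C=1\}$ is bounded, hence finite. Each ratio in the lemma takes finitely many values and so is constant.
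\end{proof}

Let $\beta\ne0$ be as in Lemma \ref{gen}. If $C=\eta=V=0$, we obtain the solution of \cite{OG},
\begin{equation}\label{S3a}
\psi=a\,|x+c|^{\mu}.
\end{equation}
Otherwise $b\ne0$, $C_x=\lambda_1C^2$ and $C_t=\lambda_2C^3$. The identity $C_{xt}=C_{tx}$ gives $\lambda_1\lambda_2=0$.

\noindent (i) The case $\lambda_1\ne0$.

After a translation, $C=C_0/x$, $B=B_0/x$ and $m=m_0/x$, with constant $C_0$, $m_0$ and $B_0=b_0+i\eta_0$. Equation \eqref{comp} gives $V=3/(4x^2)$, and so
$$E=(\tfrac32+B_0)(\tfrac12-B_0)x^{-2},\qquad F=2C_0(\tfrac12-B_0)x^{-3}.$$
If $B_0=\frac12$, then $\eta=0$ by \eqref{alt}, and $R_1=3/(4\beta x^2)\ne0$. Hence $F\ne0$ and (R) holds. Equation \eqref{Db} becomes
$$6b_0=(1+m_0)(\tfrac32+b_0),\qquad C_0=(1+m_0)\eta_0.$$
Since $m_0=2b_0+\delta\eta_0$, these relations express $\eta_0$ and $\beta=-6b_0/C_0$ as rational functions of $b_0$.

The function $y=x^{-1/2}$ solves \eqref{lin}. It gives a solution $\psi=\lambda x^{-1+i\alpha}e^{i\vartheta(t)}$ with real $\alpha$ and $\lambda^2=a^2|B_0-\frac12|^2$. Substitution shows that $(-\alpha,\lambda^2)$ solves \eqref{lead}, so $\lambda^2=a^2$. Thus $(b_0-\frac12)^2+\eta_0^2=1$. This leaves finitely many $b_0$, and so finitely many $\beta$.

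\noindent (ii) The case $\lambda_2\ne0$.

The functions $C,\eta,V$ depend on $t$ only. By \eqref{comp}, $V$ is constant, and since $V/C^2$ is constant too, $V=0$. So $E=-B^2$ and $F=\lambda_2C^2B\ne0$, and (R) holds. By \eqref{Db}, $B$ is a real multiple of $i\varphi$, so $b=-\beta\eta$ and $C=6\eta$. Equation \eqref{Dd} becomes $(2+\beta\delta)\dot\eta=0$. This case therefore requires $\beta=-2/\delta$.

\noindent (iii) The case $\lambda_1=\lambda_2=0$.

Now $C,\eta,V$ are constant, and \eqref{Db} gives $mE_1=mE_2=0$. If $E_1=E_2=0$, then $\eta=0$ and $R_1=\beta(9+8\beta^2)C^2/36\ne0$. Hence $m=0$ and (R) holds, with
$$B=b\Big(1-\frac{2i}\delta\Big),\qquad b=-\frac{\beta C}6.$$
Equation \eqref{Dc} reduces to
$$\varphi\Omega=\tfrac14\varphi^2C^2+(3\mu+1)V-3\mu B^2.$$
For $2\beta\ne3\delta$ and any $C\ne0$, it determines the real numbers $\Omega$ and $V$. In the time variable of \eqref{norm}, with $\xi=x-Ct$ and $y_{\xi\xi}=Vy$, we obtain the moving hole
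\begin{equation}\label{S3b}
\psi=a\,|y|^{-i\delta}\Big(\frac{y_\xi}y+B\Big)\exp\Big[i\Big(\frac C2+\frac{2b}\delta-\delta b\Big)\xi+i\Omega t\Big].
\end{equation}
For each of the two values of $\delta$, only finitely many $\beta$ have been excluded. This completes the proof of Theorem \ref{main}.

\end{document}
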